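\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Small gaps and geometric progressions]{Sets with small gaps and no geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geometric progressions, syndetic sets, primitive sets, van der Waerden numbers}

\begin{abstract}
We construct a set of positive integers that contains no $3$-term geometric progression with integer ratio and whose gaps near $n$ are at most $\exp(C\sqrt{\ln\ln n})$. The best previous bound was $\exp(C\sqrt{\ln n})$. We also construct a primitive set with gaps at most $(\ln n)^{1+o(1)}$, and a set with gaps at most $(\ln n)^{2+o(1)}$ that contains no $3$-term geometric progression of any ratio. Among sets that are periodic on dyadic intervals with moderate periods, the first bound has the correct shape and the second has the correct exponent. Finally, we show that Rankin's greedy set is not the densest set without $3$-term geometric progressions.
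\end{abstract}

\maketitle

\section{Introduction}

By Szemer\'edi's theorem, positive upper density forces arithmetic progressions of every length. It does not force geometric progressions, since the squarefree numbers contain none with three terms. Di Nasso, Goldbring, Jin, Leth, Lupini, and Mahlburg \cite{monad} showed that sets of positive Banach logarithmic density do contain \emph{approximate} geometric progressions of every length. In \cite{approx} they sharpened the approximation by applying Szemer\'edi's theorem to the set of dyadic scales that the given set meets. One would like to know how much more must be assumed in order to obtain exact progressions.

The natural extra assumption is that the set has small gaps. Beiglb\"ock, Bergelson, Hindman, and Strauss \cite{BBHS} asked whether every set with bounded gaps contains arbitrarily long geometric progressions. Partial positive results appear in \cite{GKR} and \cite{patil}. In the other direction, one tries to build progression-free sets whose gaps grow as slowly as possible. The gaps between squarefree numbers near $n$ are $O(n^{1/5}\ln n)$ by \cite{FT}. X.~He \cite{he1} avoided $3$-term progressions with integer ratio using gaps $O(n^\epsilon)$, and $6$-term progressions with any ratio using gaps $\exp(O(\ln n/\ln\ln n))$. To our knowledge, the best bound until now, for any fixed length and either kind of ratio, was McNew's $\exp(O(\sqrt{\ln n}))$ \cite{mcnewgaps}. His set avoids $3$-term progressions of any ratio. He also constructed a \emph{primitive} set (one in which no element divides another) with gaps $\exp(O(\sqrt{\ln n\ln\ln n}))$.

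The main result of this paper, Theorem \ref{main}, is that $3$-term progressions with integer ratio can be avoided with gaps
\[
\exp\bigl(O(\sqrt{\ln\ln n})\bigr).
\]
For $k$-term progressions, the square root becomes a $\lceil\log_2k\rceil$-th root. These gaps are smaller than every power of $\ln n$. By comparison, the Chinese remainder theorem shows that the squarefree numbers have gaps of order at least $\ln n/\ln\ln n$. The same construction gives a primitive set with gaps $(\ln n)^{1+o(1)}$, well below the size $(\ln n)^2$ conjectured for the largest gaps between primes. A variant gives a set with gaps at most $2$ in which every progression with integer ratio below $n$ has $O(\ln\ln n)$ terms. For bounded gaps, the construction in \cite{he2}, which treats all ratios, gives $O(\ln n)$ terms.

The idea is to use the passage to dyadic scales as a means of destroying progressions. We color the scales so that there is no monochromatic arithmetic progression. On each scale we then keep only those integers whose small prime factors record the color of the scale. We call this record a \emph{tag}. Tags are chosen so that they cannot change along a geometric progression, and the gaps are then not much larger than the number of colors. Marking the parts of a set by distinct primes is an old device for building primitive sets (see \cite{MP}), and congruence conditions that change from scale to scale were used by Erd\H{o}s and S\'ark\"ozy \cite{ES} for another divisibility problem. The colorings are those of Behrend \cite{behrend} and Rankin \cite{rankin}. Our gain comes from using one tag on a whole color class of scales, and from a nearly optimal family of tags.

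We do not settle the question from \cite{BBHS}. In Section 4 we show that its answer is positive for sets that, like those in Theorem \ref{main}, are periodic on each dyadic interval with a moderate period. Within this class our bounds are close to the truth: gaps $\exp((\ln\ln n)^\beta)$ force a $3$-term progression for some $\beta>0$, and gaps $(\ln n)^{1-\epsilon}$ force one element to divide another.

In Section 5 we allow arbitrary ratios. Combining tags with the local lemma, we obtain gaps $(\ln n)^{2+o(1)}$ for $3$-term progressions and $(\ln n)^{1+o(1)}$ for $5$-term progressions. The last section concerns density. In 1960, Rankin \cite{rankin} found a set of density $0.71974\ldots$ with no $3$-term geometric progression, and we show that there is a denser one.

\section{Gaps, tags, and colorings}

\subsection{Gaps and progressions}

\begin{convention}
We write $\N=\{1,2,\ldots\}$, and intervals consist of integers. The letter $p$ always stands for a prime, and $v_p(x)$ is the exponent of $p$ in the positive rational $x$. For $j\geq 0$, the $j$-th \emph{block} is $I_j:=[2^j,2^{j+1})$.
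\end{convention}

\begin{definition}
A \emph{$k$-term geometric progression} is a sequence $a,ar,\ldots,ar^{k-1}$ of positive integers with $r>1$. It is \emph{integral} if $r\in\N$. For an infinite set $A\subseteq\N$ and $n\in\N$, we set
\[
\gap_A(n):=\min\{h\in\N : n+h\in A\}.
\]
\end{definition}

A set is thus primitive exactly when it has no integral $2$-term progression. If $ac=b^2$, then $v_p(a),v_p(b),v_p(c)$ is an arithmetic progression for each $p$. In particular, if two of these exponents are equal, then all three are. We use this observation repeatedly.

\begin{definition}
A set $A$ is \emph{$Q$-periodic on $I_j$} if, for $n\in I_j$, membership of $n$ in $A$ depends only on $n$ modulo $Q$. It is \emph{dyadically periodic} if there are $Q_N\in\N$ with $\ln Q_N\leq(\ln N)^{o(1)}$ such that $A$ is $Q_N$-periodic on every block contained in $[1,N]$.
\end{definition}

\subsection{Tags}

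We need one result from sieve theory, due to Iwaniec \cite{iwaniec}. Any fixed power of $y$ in place of $y^2$ would serve equally well.

\begin{fact}\label{sieve}
There is $c_0\in\N$ such that, for every integer $y\geq2$, any $c_0y^2$ consecutive integers include one with no prime factor $p\leq y$.
\end{fact}

\begin{proposition}\label{tags}
There are pairwise disjoint sets $S_1,S_2,\ldots$ of odd positive integers and a nondecreasing function $g:\N\to\N$ with $g(i)\leq i^{1+o(1)}$ such that:
\begin{enumerate}
\item Any $g(i)$ consecutive positive integers include an element of $S_i$.
\item A geometric progression in $\bigcup_iS_i$ with at least three terms lies in a single $S_i$.
\item If $i<j$, then no element of $S_i$ divides an element of $S_j$.
\item The sets $S_1,\ldots,S_i$ have a common period $Q$ with $\ln Q\leq i^{o(1)}$.
\item For each prime $p$, only finitely many $S_i$ contain a multiple of $p$.
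\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_m$ be the set of primes in $(2^m,2^{m+1}]$. By the prime number theorem, there is $m_0\geq4$ such that $|P_m|\geq 2^m/m\geq m$ for all $m\geq m_0$. For such $m$, a \emph{tag of level $m$} is a product of $m$ distinct elements of $P_m$. Each tag of level $m$ is at most $2^{m(m+1)}$, and their number is
\begin{equation}\label{tagcount}
\binom{|P_m|}{m}\geq\left(\frac{|P_m|}{m}\right)^m\geq 2^{m^2}m^{-2m}.
\end{equation}
List all tags as $t_1,t_2,\ldots$ in order of nondecreasing level, and let $m_i$ be the level of $t_i$ for $i\geq 1$. Set
\begin{align*}
S_i&:=\{t_iu : u\in\N\text{ has no prime factor }p\leq 2^{m_i+1}\},\\
g(i)&:=c_02^{(m_i+1)(m_i+2)}.
\end{align*}
If $n\in S_i$, then the least prime factor of $n$ lies in $P_{m_i}$, and $t_i$ is the product of the primes in $P_{m_i}$ that divide $n$. Hence the sets $S_i$ are disjoint, consist of odd numbers, and satisfy (5).

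If $m_i>m_0$, then all tags of level $m_i-1$ precede $t_i$. By \eqref{tagcount}, this gives $\log_2i\geq m_i^2-O(m_i\ln m_i)$. It follows that $g(i)\leq i^{1+o(1)}$ and $2^{m_i}\leq i^{o(1)}$.

Any $g(i)$ consecutive positive integers include at least $c_04^{m_i+1}$ consecutive multiples of $t_i$. Thus (1) follows from Fact \ref{sieve}.

For (2), it is enough to treat three consecutive terms $a,b,c$. Let $m$ be the least level of their tags, and let $p\in P_m$. Each of $v_p(a),v_p(b),v_p(c)$ is $0$ or $1$, so they are equal. Hence $a,b,c$ are divisible by the same nonempty set of primes from $P_m$. An integer with a tag of higher level has no prime factor in $P_m$, so all three tags have level $m$ and coincide.

For (3), suppose that $i<j$ and that $a\in S_i$ divides $b\in S_j$. The prime factors of $t_i$ are at most $2^{m_j+1}$, so $t_i\mid b$ implies $t_i\mid t_j$. This is impossible, because tags of different levels are coprime and tags of the same level have the same number of prime factors.

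For (4), let $Q$ be the product of $p^2$ over all $p\leq2^{m_i+1}$. This is a period of each of $S_1,\ldots,S_i$, and $\ln Q=O(2^{m_i})$.
\end{proof}

We fix these sets for the rest of the paper. For $n\in S_i$ we write $\ind(n):=i$ and call this the \emph{index} of $n$. The bound on $g$ is nearly optimal: an interval of length $g(i)$ meets each of $S_1,\ldots,S_i$, so $g(i)\geq i$.

\subsection{Colorings}

The next lemma is a coloring version of the constructions of Behrend \cite{behrend} and Rankin \cite{rankin}; see also \cite{LL}. We include the proof because we need it for quadratic polynomials as well as linear ones.

\begin{lemma}\label{coloring}
Fix integers $s\geq0$ and $D\geq1$. For every $M\geq2$, the interval $[0,M)$ has a coloring with at most $\exp\bigl(O_{s,D}((\ln M)^{1/(s+1)})\bigr)$ colors and the following property. If $f$ is a real polynomial of degree at most $D$, and $f(0),f(1),\ldots,f(2^sD)$ are integers in $[0,M)$ of the same color, then $f$ is constant.
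\end{lemma}

\begin{proof}
We use induction on $s$, for all $D$ at once. For $s=0$, give each integer its own color.

Let $s\geq1$. Set $d:=\lceil(\ln M)^{1/(s+1)}\rceil$ and $B:=\lceil M^{1/d}\rceil$. Let $\chi'$ be the coloring of $[0,dB^2)$ given by the lemma for $s-1$ and $2D$. Write $x\in[0,M)$ in base $B$ as $\sum_{i<d}x_iB^i$, and give $x$ the color
\[
\Bigl(\bigl(\lfloor 2^Dx_i/B\rfloor\bigr)_{i<d},\ \chi'\bigl(\textstyle\sum_{i<d}x_i^2\bigr)\Bigr).
\]
The first entry takes at most $2^{Dd}$ values, and $\ln(dB^2)=O((\ln M)^{s/(s+1)})$. So the number of colors is as claimed.

Let $f$ be as in the statement, and let $x_i(t)$ be the $i$-th digit of $f(t)$ for $0\leq t\leq2^sD$. For fixed $i$, any two of these digits differ by less than $B/2^D$. The positive coefficients of a $(D+1)$-st finite difference add up to $2^D$, and the negative ones to $-2^D$. Hence every $(D+1)$-st difference $\delta_i(t)$ of the sequence $x_i$ satisfies $|\delta_i(t)|<B$. On the other hand, $\sum_i\delta_i(t)B^i=0$ because $\deg f\leq D$. The first nonzero $\delta_i(t)$ would be divisible by $B$, so all of them vanish.

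Thus each sequence $x_i$ is given by a polynomial $f_i$ of degree at most $D$. The polynomial $\sum_if_i^2$ has degree at most $2D$, and its values at $0,\ldots,2^{s-1}\cdot2D$ have the same color under $\chi'$. It is therefore constant. So each $f_i$ is bounded on the real line, and hence constant. Then $f$ takes one value at more than $D$ points and is constant too.
\end{proof}

\section{Integer ratios}

Let $\chi:\{0,1,2,\ldots\}\to\N$ be a coloring whose colors are numbered in order of first appearance. Let $\chi^*(J)$ be the number of colors used on $[0,J]$, so that $\chi(j)\leq\chi^*(j)\leq j+1$. We associate to $\chi$ the set
\[
A_\chi:=\bigcup_{j\geq0}\bigl(S_{\chi(j)}\cap I_j\bigr).
\]

\begin{lemma}\label{transfer}
The set $A_\chi$ is infinite and dyadically periodic. For all large $n$,
\[
\gap_{A_\chi}(n)\leq 2g\bigl(\chi^*(\lfloor\log_2n\rfloor+1)\bigr).
\]
\end{lemma}

\begin{proof}
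The blocks contained in $[1,N]$ use only indices $i\leq\log_2(N+1)$, so dyadic periodicity follows from Proposition \ref{tags}(4).

Let $n\in I_j$ and $h:=g(\chi^*(j+1))$. If $n$ is large, then $2h\leq2g(j+2)\leq2^j$, and so $(n,n+2h]\subseteq I_j\cup I_{j+1}$. One of the two halves of this interval lies in a single block. That half meets $A_\chi$ by Proposition \ref{tags}(1).
\end{proof}

\begin{theorem}\label{main}
For every $k\geq3$ there are a constant $C_k$ and a dyadically periodic set $A\subseteq\N$ with no integral $k$-term geometric progression such that, for all large $n$,
\[
\gap_A(n)\leq\exp\Bigl(C_k(\ln\ln n)^{1/\lceil\log_2k\rceil}\Bigr).
\]
\end{theorem}

\begin{proof}
Set $s:=\lceil\log_2k\rceil-1$, so that $2^s+1\leq k$. We define $\chi$ as follows. Give $0$ its own color. For each $i\geq0$, color the integers in $[2^i,2^{i+1})$ by their parity together with their color from Lemma \ref{coloring}, applied with $D=1$ and $M=2^{i+1}$. Use disjoint sets of colors for different $i$, and then number all colors in order of first appearance.

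Integers of the same color have the same parity, and no nonconstant $k$-term arithmetic progression is monochromatic. Summing over the $O(\ln J)$ relevant values of $i$, we also get
\[
\chi^*(J)\leq\exp\bigl(O_k((\ln J)^{1/(s+1)})\bigr)\qquad(J\geq2).
\]
By Lemma \ref{transfer}, the set $A:=A_\chi$ is dyadically periodic and has the stated gaps.

Suppose that $a,ar,\ldots,ar^{k-1}\in A$ with $r\geq2$, and set
\[
j_t:=\lfloor\log_2a+t\log_2r\rfloor\qquad(0\leq t<k).
\]
Then $ar^t\in I_{j_t}$, so $\ind(ar^t)=\chi(j_t)$. By Proposition \ref{tags}(2), all the $j_t$ have the same color, and hence the same parity. The integer $j_{t-1}-2j_t+j_{t+1}$ is therefore even. Its absolute value is less than $2$, since the $j_t$ are the integer parts of a real arithmetic progression. So it is $0$. Finally, $j_1>j_0$ because $r\geq2$. Thus $j_0,\ldots,j_{k-1}$ is a nonconstant monochromatic arithmetic progression, a contradiction.
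\end{proof}

For two terms, every scale needs a color of its own.

\begin{theorem}\label{primitive}
There is a dyadically periodic primitive set $A\subseteq\N$ with $\gap_A(n)\leq(\ln n)^{1+o(1)}$.
\end{theorem}

\begin{proof}
Take $A:=A_\chi$ with $\chi(j):=j+1$, and apply Lemma \ref{transfer}. If $a,b\in A$ and $b$ is a proper multiple of $a$, then $b$ lies in a later block than $a$. Hence $\ind(a)<\ind(b)$, contrary to Proposition \ref{tags}(3).
\end{proof}

The next example shows that adding the density hypothesis of \cite{monad} to these gap bounds still does not produce exact progressions.

\begin{example}
Let $A$ be the set constructed in Theorem \ref{main}, and let $A'$ consist of the odd squarefree numbers together with $\{2a:a\in A\}$. On $A'$ the exponent $v_2$ takes only the values $0$ and $1$, so it is constant on each progression with at least three terms. Hence $A'$ has no integral $k$-term progression. Its gaps obey a bound of the same form as those of $A$. Its lower density, and so its Banach logarithmic density, is at least $4/\pi^2$.
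\end{example}

With only two colors, parity can play the part of the tag. This gives bounded gaps, at the price of allowing progressions of slowly growing length.

\begin{theorem}\label{two}
There is a set $A\subseteq\N$ containing at least one of any two consecutive positive integers, such that every integral geometric progression in $A\cap[1,n]$ has $O(\ln\ln n)$ terms as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $\epsilon_0,\epsilon_1,\ldots$ be independent uniform elements of $\{0,1\}$, and set
\[
A:=\bigcup_{j\geq0}\{n\in[2^j,2^{j+1}] : n\equiv\epsilon_j \bmod 2\}.
\]
Any two consecutive positive integers lie in one of these closed intervals, so one of them is in $A$.

Fix $\mu\in\N$, and set $M:=2^\mu$ and $l:=10\mu$. Suppose that $A\cap[1,2^M)$ contains an integral progression $a,ar,\ldots,ar^{2l-1}$. The terms $ar^{2t+1}$ with $0\leq t<l$ have a common parity $\epsilon$. They lie in the blocks numbered
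\[
j_t=\lfloor x+t\theta\rfloor,\qquad\text{where }x:=\log_2(ar)\geq1\text{ and }\theta:=2\log_2r\geq2.
\]
For each $t$ we must have $\epsilon\in\{\epsilon_{j_t-1},\epsilon_{j_t}\}$. These pairs of subscripts are disjoint. So, for a given sequence $(j_t)$ and a given $\epsilon$, this happens with probability $(3/4)^l$.

We now count the possible sequences $(j_t)$. Consider the $lM$ lines $x+t\theta=u$ in the $(x,\theta)$-plane, where $0\leq t<l$ and $1\leq u\leq M$. Increasing $x$ slightly does not change $(j_t)$, so we may suppose that $(x,\theta)$ lies on none of them. The sequence is then determined by the region containing $(x,\theta)$, and the lines form at most $(lM+1)^2$ regions.

Since $(3/4)^{10}<1/16$, the probability that there is such a progression is at most $2(10\mu2^\mu+1)^216^{-\mu}$. This is summable in $\mu$. By the Borel--Cantelli lemma, we can choose $A$ so that, for all large $\mu$, every integral progression in $A\cap[1,2^{2^\mu})$ has fewer than $20\mu$ terms.
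\end{proof}

\section{Dyadically periodic sets}

We now prove a converse to the construction of the previous section. Let $W(h,k)$ be the van der Waerden number, that is, the least $W$ such that every coloring of $[1,W]$ with $h$ colors has a nonconstant monochromatic $k$-term arithmetic progression.

\begin{theorem}\label{converse}
Let $k\geq2$ and $1\leq h\leq Q$ be integers, and set $w:=\lceil\log_2(2kQ)\rceil$. Suppose that, for each $j\in[w,wW(h,k)]$, the set $A$ is $Q$-periodic on $I_j$ and contains one of any $h$ consecutive elements of $I_j$. Then $A$ contains an integral $k$-term geometric progression.
\end{theorem}

\begin{proof}
Each of these blocks has at least $2kQ$ elements, so it contains an interval of the form $[xQ+1,xQ+h]$. Hence there is $c(j)\in[1,h]$ such that every $n\in I_j$ with $n\equiv c(j)\pmod Q$ belongs to $A$.

Apply the definition of $W(h,k)$ to the coloring $i\mapsto c(wi)$. We obtain $j,u\geq w$ such that $c$ is defined and constant on $j,j+u,\ldots,j+(k-1)u$. Choose
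\begin{align*}
a&\in[2^j,2^j+Q)&&\text{with }a\equiv c(j)\pmod Q,\\
r&\in[2^u,2^u+Q)&&\text{with }r\equiv1\pmod Q.
\end{align*}
For $0\leq t<k$, we have $ar^t\equiv c(j)\pmod Q$ and
\[
2^{j+tu}\leq ar^t<2^{j+tu}\Bigl(1+\frac1{2k}\Bigr)^k<2^{j+tu+1}.
\]
Thus $ar^t\in A$.
\end{proof}

To apply this with $k=3$, we use the following theorem of Kelley and Meka \cite{KM}.

\begin{fact}\label{km}
There is $\gamma>0$ such that, for all large $M$, every subset of $[1,M]$ with at least $M\exp(-(\ln M)^\gamma)$ elements contains a nonconstant $3$-term arithmetic progression. In particular, there is $C\geq1$ such that $W(h,3)\leq\exp((\ln h)^C)$ for all large $h$.
\end{fact}

\begin{corollary}
There is an absolute constant $\beta>0$ such that the following hold for every infinite dyadically periodic set $A$.
\begin{enumerate}
\item If $\epsilon>0$ and $\gap_A(n)\leq(\ln n)^{1-\epsilon}$ for all large $n$, then $A$ is not primitive.
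\item If $\gap_A(n)\leq\exp((\ln\ln n)^\beta)$ for all large $n$, then $A$ contains an integral $3$-term geometric progression.
\item If $A$ has bounded gaps, then $A$ contains integral geometric progressions of every length.
\end{enumerate}
\end{corollary}

\begin{proof}
Set $\beta:=1/(2C)$, with $C$ as in Fact \ref{km}. Take $k=2$ in (1), $k=3$ in (2), and any fixed $k$ in (3). For large $N$, let $h$ be the maximum of $\gap_A$ on $[1,N]$, and set $Q:=hQ_N$. In each case $h\leq\ln N$, so the number $w$ in Theorem \ref{converse} is at most $(\ln N)^{o(1)}$.

That theorem applies as soon as $wW(h,k)+1\leq\log_2N$. In (1) we have $W(h,2)=h+1\leq(\ln N)^{1-\epsilon}+O(1)$. In (2) we have $W(h,3)\leq\exp(\sqrt{\ln\ln N})$. In (3) the number $W(h,k)$ is bounded. So the required inequality holds for large $N$ in all three cases.
\end{proof}

\section{Rational ratios}

A progression whose ratio is close to $1$ can lie inside a single block, so coloring the scales no longer suffices. In this section we use many tags on every scale, and for each tag we restrict the prime exponents in a randomly chosen way. Random restrictions of this kind, attached to individual primes, were used by McNew \cite{mcnewgaps}. Our goal is the following.

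\begin{theorem}\label{rational}
\
\begin{enumerate}
\item There is a set $A\subseteq\N$ with no $3$-term geometric progression such that $\gap_A(n)\leq(\ln n)^{2+o(1)}$.
\item There is a set $A\subseteq\N$ with no $5$-term geometric progression such that $\gap_A(n)\leq(\ln n)^{1+o(1)}$.
\end{enumerate}
\end{theorem}

The proof takes three lemmas. The first rests on Chernoff's bound and the Erd\H{o}s--Lov\'asz local lemma, both of which can be found in \cite{AS}.

\begin{fact}\label{probability}
\
\begin{enumerate}
\item A binomial random variable with mean $\lambda$ is less than $\lambda/2$ with probability at most $\exp(-\lambda/8)$.
\item Consider finitely many events, each of probability at most $\rho$, and each mutually independent of all but at most $L$ of the others. If $3\rho(L+1)\leq1$, then with positive probability none of them occurs.
\end{enumerate}
\end{fact}

\begin{lemma}\label{selection}
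Let $C,T\in\N$ and $\Delta\geq1$ satisfy $T\geq4\ln(6CT\Delta)$. Let $B_1,\ldots,B_N$ be disjoint sets of size $2CT$, each of whose elements has a label and one of $C$ colors. Suppose that the elements of any one $B_\nu$ have distinct labels, and that no label occurs more than $\Delta$ times in all. Then there are subsets $B'_\nu\subseteq B_\nu$ of size $T$ such that elements of $\bigcup_\nu B'_\nu$ with the same label have the same color.
\end{lemma}

\begin{proof}
Assign a color to each label, uniformly and independently. Keep those elements whose color is the one assigned to their label. The number kept in $B_\nu$ is binomial with mean $2T$, so it is less than $T$ with probability at most $\exp(-T/4)$.

This event is mutually independent of the corresponding events for the sets that share no label with $B_\nu$. At most $2CT(\Delta-1)$ other sets do share one. Since $6CT\Delta\exp(-T/4)\leq1$, Fact \ref{probability}(2) gives an assignment that keeps at least $T$ elements of each $B_\nu$. Discard any surplus.
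\end{proof}

For $n,E\in\N$, set
\[
F(n):=\sum_{p\mid n}v_p(n)\ln v_p(n),\qquad \tau_E(n):=\prod_pp^{\min(v_p(n),E)}.
\]
The second lemma says that if $F$ is nearly constant on a progression, then only large exponents can vary along it.

\begin{lemma}\label{convexity}
Let $d,E\in\N$.
\begin{enumerate}
\item Suppose that $ac=b^2$ and that $\lfloor2EF\rfloor$ takes the same value at $a,b,c$. Then $\tau_E(a)=\tau_E(b)=\tau_E(c)$.
\item On $[1,2^d]$ we have $0\leq F\leq d\ln d$, and $\tau_E$ takes each value at most $d^{d/E}$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the hypothesis gives $F(a)+F(c)-2F(b)<1/E$. A prime whose three exponents are equal contributes $0$ to the left side. Any other prime has exponents $u-v,u,u+v$, possibly in reverse order, where $1\leq v\leq u$. With $z:=v/u$ and $0\ln0:=0$, its contribution is
\[
u\bigl((1-z)\ln(1-z)+(1+z)\ln(1+z)\bigr)=u\sum_{i\geq1}\frac{z^{2i}}{i(2i-1)}\geq\frac{v^2}{u}.
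\]
Since $v^2(u-v+1)\geq(u-v)+v$, this is at least $1/(u-v+1)$. All contributions are nonnegative, so $u-v+1>E$. Thus all three exponents are at least $E$, and (1) follows.

For (2), note that $\sum_pv_p(n)\leq d$ when $n\leq2^d$. This gives the bound on $F$. The value $\tau_E(n)$ determines all exponents smaller than $E$, as well as the set of primes with $v_p(n)\geq E$. There are at most $d/E$ such primes, and each of their exponents lies in $[1,d]$.
\end{proof}

Set $\kappa_3:=2$ and $\kappa_5:=1$. The third lemma is a finite form of the theorem.

\begin{lemma}\label{finite}
Let $k\in\{3,5\}$. For each large $d\in\N$ there is an integer $U(d)\leq d^{\kappa_k+o(1)}$ with the following property. Let $B_1,\ldots,B_N$ be disjoint subsets of $[1,2^d]\cap\bigcup_iS_i$, each consisting of $U(d)$ elements with distinct indices. Then some subset of $\bigcup_\nu B_\nu$ meets every $B_\nu$ and has no $k$-term geometric progression.
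\end{lemma}

\begin{proof}
First let $k=5$. Set $q(n):=\sum_pv_p(n)^2$, so that $q(n)\leq d^2$ on $[1,2^d]$. Give $n$ the color of $q(n)$ from Lemma \ref{coloring}, applied with $s=1$, $D=2$, and $M=d^2+1$. This uses $C\leq d^{o(1)}$ colors. Give $n$ the label $\ind(n)$. For large $d$, Lemma \ref{selection} applies with $T:=4d$, $\Delta:=2^d$, and $U(d):=8Cd$.

If a progression $a,ar,\ldots,ar^4$ survives, then its terms have the same label by Proposition \ref{tags}(2), and hence the same color. But
\[
q(ar^t)=\sum_p\bigl(v_p(a)+tv_p(r)\bigr)^2
\]
is a nonconstant quadratic polynomial in $t$. This contradicts Lemma \ref{coloring}.

Now let $k=3$. We will determine $F$ to greater and greater precision, applying Lemma \ref{selection} once for each new digit. The sets shrink from round to round, but so do the classes of elements with a common label. Set
\[
s:=\lfloor\sqrt{\log_2d}\rfloor+1,\qquad K:=2^s,\qquad T_i:=(2K)^{s+2-i}\quad(0\leq i\leq s).
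\]
Then $K^s>d$, $K/\ln d\to\infty$, and $T_0=d^{1+o(1)}$. Set $C_0:=\lfloor2d\ln d\rfloor+1$ and $U(d):=2C_0T_0=d^{2+o(1)}$. We carry out rounds $0,1,\ldots,s$, and after round $i$ each set will have $T_i$ elements left. In every round, the quantity $\ln(6CT)$ in Lemma \ref{selection} will be at most $\ln(3U(d))=O(\ln d)$.

In round $0$, give $n$ the label $\ind(n)$ and the color $\lfloor2F(n)\rfloor$. We take $C=C_0$, $T=T_0$, and $\Delta=2^d$. Since $T_0\geq Kd$, Lemma \ref{selection} applies for large $d$.

In round $i\geq1$, set $E:=K^{i-1}$. Give each remaining $n$ the label $(\ind(n),\tau_E(n))$ and the color $\lfloor2K^iF(n)\rfloor\bmod K$. The sets now have size $T_{i-1}=2KT_i$. We take $C=K$, $T=T_i$, and $\Delta=d^{d/E}$, as Lemma \ref{convexity}(2) permits. We have
\[
T_i\geq K\cdot\frac{K^s}{E}\geq K\max(1,d/E),\qquad \ln(6KT_i\Delta)=O(\ln d)\max(1,d/E).
\]
So Lemma \ref{selection} applies for large $d$, uniformly in $i$.

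\medskip
\noindent\textbf{Claim:} If $ac=b^2$ and $a,b,c$ survive round $i$, then $\lfloor2K^iF\rfloor$ takes the same value at $a,b,c$.

\noindent\textbf{Proof of Claim:} The three numbers have the same index by Proposition \ref{tags}(2). This settles the case $i=0$. Let $i\geq1$. By induction they share the value of $\lfloor2K^{i-1}F\rfloor$. By Lemma \ref{convexity}(1) they then have the same label in round $i$, and therefore the same color. The claim follows, since $\lfloor Kx\rfloor$ is determined by $\lfloor x\rfloor$ and the residue of $\lfloor Kx\rfloor$ modulo $K$.
\medskip

Suppose that $ac=b^2$ and that $a,b,c$ survive round $s$. By the claim and Lemma \ref{convexity}(1), they have the same image under $\tau_{K^s}$. As $K^s>d$, this map is the identity on $[1,2^d]$. Hence $a=b=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Fix $k\in\{3,5\}$. Let $d$ run through the large powers of $2$ in increasing order, and reserve for each $d$ the first $U(d)$ indices not yet reserved. The largest index $i_d$ reserved for $d$ is at most $d^{\kappa_k+o(1)}$. The same bound therefore holds for $h_d:=g(i_d)$.

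Cut $[1,2^d]$ into consecutive intervals of length $h_d$, ignoring an incomplete last interval. By Proposition \ref{tags}(1), we can choose in each interval one element of each index reserved for $d$. Lemma \ref{finite} gives a set $A_d$ of chosen elements that meets all these intervals and has no $k$-term progression. Set $A:=\bigcup_dA_d$.

The terms of a $k$-term progression in $A$ would have a common index, and so would lie in a single $A_d$. Hence there is no such progression. Given a large $n$, take the least $d$ with $2n\leq2^d$. Then $d\leq2\log_2(2n)$ and $2h_d\leq n$, so $(n,n+2h_d]$ contains one of the intervals used for $d$. Thus $\gap_A(n)\leq2h_d\leq(\ln n)^{\kappa_k+o(1)}$.
\end{proof}

\section{Density}

Let $R=\{0,1,3,4,9,\ldots\}$ be the set of nonnegative integers with no digit $2$ in base $3$. It contains no nonconstant $3$-term arithmetic progression. Hence Rankin's set \cite{rankin}
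\[
G:=\{n\in\N : v_p(n)\in R\text{ for all }p\}
\]
contains no $3$-term geometric progression. Its natural density is
\[
\prod_p\Bigl(1-\frac1p\Bigr)\sum_{u\in R}p^{-u}=0.71974\ldots.
\]
The problem of finding the largest possible natural density is recorded in \cite{NO}. McNew \cite{mcnewdensity} did better than $G$ for upper density, and also when only integer ratios are forbidden. We know of no earlier improvement for natural density with all ratios forbidden. The improvement below is extremely small, but it shows that $G$ is not extremal.

\begin{theorem}\label{density}
There is a set with no $3$-term geometric progression whose natural density exists and is strictly greater than that of $G$.
\end{theorem}

\begin{proof}
Choose a finite set $P$ of odd primes with $\sum_{p\in P}1/p>16$, and let $y$ be their product. Call an integer \emph{smooth} if all of its prime factors divide $2y$. Let $G'$ be the set of elements of $G$ coprime to $2y$. It has a natural density $\delta>0$.

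For a set $X$ of smooth numbers, $X\cdot G'$ is the disjoint union of the sets $xG'$ with $x\in X$. The reciprocals of the smooth numbers have a finite sum, so $X\cdot G'$ has natural density $\delta\sum_{x\in X}1/x$. An equation $ac=b^2$ holds separately for the smooth parts and for the remaining parts of $a,b,c$. So if $X$ has no $3$-term progression, then neither has $X\cdot G'$.

We have $G=X_0\cdot G'$, where $X_0$ is the set of smooth elements of $G$. Set
\[
Y:=\{x\in X_0:y\mid x\},\qquad Z:=\{4py:p\in P\},\qquad X:=(X_0\setminus Y)\cup Z.
\]
Since $2\notin R$, the set $Z$ is disjoint from $X_0$, and
\[
\sum_{x\in Y}\frac1x\leq\frac2y\prod_{p\in P}\Bigl(1+\frac1{p(p-1)}\Bigr)\leq\frac{2\exp(1/2)}{y}<\frac4y<\sum_{x\in Z}\frac1x.
\]
Thus $X\cdot G'$ is denser than $G$.

Suppose that $X$ contains a $3$-term progression. At least one term is in $Z$. If two are, then all three terms have $v_2=2$, so all three are in $Z$. Each exponent takes at most two values on $Z$, so the terms are equal, which is absurd.

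Hence exactly one term is in $Z$, say $4py$, and the other two terms $x,x'$ are in $X_0\setminus Y$. For each $q\in P\setminus\{p\}$, the three exponents of $q$ lie in $R$ and one of them is $1$. So all three are $1$. As $y$ divides neither $x$ nor $x'$, it follows that $v_p(x)=v_p(x')=0$. But then the third exponent of $p$ is also $0$, whereas $v_p(4py)=2$.
\end{proof}

Large density and small gaps can be had at the same time.

\begin{corollary}
There is a set with no $3$-term geometric progression whose lower density exceeds the density of $G$ and whose gaps near $n$ are at most $(\ln n)^{2+o(1)}$.
\end{corollary}

\begin{proof}
Let $B$ be the set from Theorem \ref{density}. Choose a prime $q$ such that $1/q$ is less than the difference between the densities of $B$ and $G$. The set $A$ constructed for Theorem \ref{rational}(1) meets each $S_i$ in a finite set. By Proposition \ref{tags}(5), it therefore contains only finitely many multiples of $q$, and we delete them. Then
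\[
\{b\in B:q\nmid b\}\cup\{qa:a\in A\}
\]
has the required lower density and gaps. On this set $v_q$ takes only the values $0$ and $1$. A $3$-term progression would thus lie in one of the two parts, and neither part contains one.
\end{proof}

\end{document}
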